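\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,a4wide,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SV}{\mathrm{SV}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\cyl}{\mathrm{cyl}}
\newcommand{\Aa}{\mathrm{Area}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\renewcommand{\arraystretch}{1.5}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title[Residues and Siegel-Veech constants]{Residues, torus covers, and Siegel-Veech constants of Prym eigenform loci for all discriminants}
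\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every discriminant $D$ and every component of the Prym eigenform locus $\Omega E_D(2,2)^\odd$, we compute the Siegel-Veech constants of the saddle connections joining the two zeros, and the Siegel-Veech constant of the cylinders. The former were obtained by Nguyen for non-square $D>9$, where they do not depend on $D$. We show that they keep the same values for $D=8$, and that they are explicit non-constant rational functions of $d$ for $D=d^2$. The cylinder constant varies even among non-square discriminants, in contrast with genus two. We also obtain the Euler characteristics of the arithmetic Prym Teichm\"uller curves in $\Omega\mathcal M_3(4)$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Statements of the results}
Let $\Omega E_D(2,2)^\odd$ be the locus of Prym eigenforms of discriminant $D$ in $\Omega\mathcal M_3(2,2)^\odd$ (see \cite{McM06}). Lanneau and Nguyen \cite[Th.~A]{LN18} proved that for $D\geq 8$ it has one component if $D\equiv0,4\,[8]$, two if $D\equiv1\,[8]$, and none if $D\equiv 5\,[8]$. It is empty for $D<8$ (cf. Remark~\ref{rk:small}).

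Let $\Xc$ be a component, and $\nu$ the affine probability measure on its unit area locus $\Xc_1$. Call the two zeros $P$ and $Q$. The saddle connections from $P$ to $Q$ having a given period form a \emph{family}, and their number is the \emph{multiplicity} of the family. For $k=1,2,3$, the Siegel-Veech constant $c_k(\Xc)$ is defined by
\[
\int_{\Xc_1}\#\{\text{families of multiplicity $k$ and length}\leq L\}\,d\nu=c_k(\Xc)\cdot\pi L^2 .
\]
Counting instead the maximal cylinders of circumference at most $L$, without orientation, defines $c_\cyl(\Xc)$.

Building on his volume computation \cite{Ng25}, Nguyen \cite[Th.~1.1]{Ng26} showed that $(c_1,c_2,c_3)=(25/9,3,2/9)$ when $D>9$ is not a square. The case of square $D$ and the computation of $c_\cyl$ are posed as open questions in \cite[\S1.3]{Ng25}. We answer both.

If $D=d^2$, the absolute periods of a surface in $\Xc$ form a lattice $\Lambda$, and we write $n$ for the degree of the surface over $\C/\Lambda$. We will see that $n=d$ if $d$ is even. If $d$ is odd, then $n=d$ on one component and $n=2d$ on the other.

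\begin{Theorem}\label{th:main}
Let $D$ be any discriminant and $\Xc$ any component of $\Omega E_D(2,2)^\odd$. The constants $c_k(\Xc)$ are as follows.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l|ccc}
 & c_1(\Xc) & c_2(\Xc) & c_3(\Xc)\\ \hline
D \text{ not a square} & \dfrac{25}{9} & 3 & \dfrac29\\
D=d^2,\ d \text{ even} & \dfrac{25(d-4)}{9(d-2)} & \dfrac{27d-56}{9(d-2)} & \dfrac{2d+12}{9(d-2)}\\
D=d^2,\ d \text{ odd},\ n=d & \dfrac{25(d-3)}{9(d-2)} & \dfrac{3(d-3)}{d-2} & \dfrac{2d+21}{9(d-2)}\\
D=d^2,\ d \text{ odd},\ n=2d & \dfrac{25(d-3)}{9(d-1)} & \dfrac{9d-1}{3(d-1)} & \dfrac{2d-3}{9(d-1)}
\end{array}
\]
In particular $c_1(\Xc)\leq 25/9$, with equality if and only if $D$ is not a square.
\end{Theorem}

The first line for $D>9$ is Nguyen's theorem, of which we give an independent proof. The component with $d=n=3$ consists of cyclic covers, which were studied by Schmoll \cite{Sch}. In genus two, the analogous results are due to Eskin, Masur and Schmoll \cite{EMS03} for square $D$, and to Bainbridge \cite{Bai10} for the other discriminants.

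Let $W_D(4)$ be the union of the Prym Teichm\"uller curves of discriminant $D$ in $\Omega\mathcal M_3(4)$. Its components were classified in \cite{LN14}, and M\"oller \cite{Mo14} computed its Euler characteristic for non-square $D$. Our proof gives the remaining values. Put
\[
J(d)=d^2\prod_{p\,|\,d}(1-p^{-2}),\qquad \varphi(d)=d\prod_{p\,|\,d}(1-p^{-1}),
\]
where $p$ runs over primes.

\begin{Theorem}\label{th:euler}
For all $d\geq3$ we have
\[
\chi(W_{d^2}(4))=\left\{\begin{array}{ll}
-\frac{5}{96}(d-4)J(d) & \text{if $d$ is even},\\
-\frac{5}{72}(d-3)J(d) & \text{if $d$ is odd}.
\end{array}\right.
\]
For odd $d$, the surfaces with $n=d$ and those with $n=2d$ each account for one half.
\end{Theorem}

To state the result on cylinders, consider the integers $e$ with $e^2<D$ and $e^2\equiv D\,[8]$. Let $m_D(e)$ be the number of sublattices of $\Z^2$ of index $(D-e^2)/8$ that are not contained in $p\Z^2$ for any prime $p\,|\,e$. When $D$ is odd, the two components correspond to the two classes $e\equiv\pm1\,[4]$ (Lemma~\ref{lm:split}); for $D=d^2$, the component with $n=d$ corresponds to $e\equiv d\,[4]$. Define
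\[
R(\Xc)=\frac{1}{\sum_e m_D(e)}\sum_e m_D(e)\,\frac{3\sqrt D+e}{\sqrt D-e},
\]
where, for odd $D$, both sums are restricted to the class of $\Xc$.

\begin{Theorem}\label{th:cyl}
For every $D$ and every component $\Xc$ of $\Omega E_D(2,2)^\odd$,
\[
\pi^2c_\cyl(\Xc)=\left\{\begin{array}{ll}
16+\frac43R(\Xc) & \text{if $D$ is not a square},\\
16+\frac43R(\Xc)-\frac{4}{9(d-2)}\big(5-\frac{12\varphi(d)}{J(d)}\big) & \text{if $D=d^2$, $d$ even},\\
16+\frac{2(2d-3)}{3(d-2)}R(\Xc)-\frac{8}{3(d-2)}\big(1-\frac{3\varphi(d)}{J(d)}\big) & \text{if $D=d^2$, $d$ odd, $n=d$},\\
16+\frac{2(2d-3)}{3(d-1)}R(\Xc)-\frac{2}{3(d-1)} & \text{if $D=d^2$, $d$ odd, $n=2d$}.
\end{array}\right.
\]
\end{Theorem}

For $D=8,12,17,20$, the values of $\pi^2c_\cyl$ are $20$, $68/3$, $(87\pm\sqrt{17})/4$ and $64/3$. Thus $c_\cyl$ depends on the non-square discriminant, and can even distinguish the two components. This does not happen in $\Omega\mathcal M_2(1,1)$ (see \cite{Bai10}).

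\subsection{Ideas of the proof}
In \cite{Ng25,Ng26} the constants are written as ratios of Euler characteristics, which are then compared by means of modular forms of weight $5/2$. We look instead for linear equations satisfied by the constants themselves.

As in \cite{Ng25}, we use the fact that the quotient of the surface by its Prym involution is an elliptic curve. From this curve we build four functions $G_1,\dots,G_4$ on the Prym locus. Along the leaves of the kernel foliation, three of them are holomorphic and the fourth has constant $\ol\partial$-derivative. When a family of period $v$ shrinks, $vG_j$ tends to an explicit limit. An integration by parts then yields four linear equations, which do not involve $D$. For non-square $D$ they determine $c_1,c_2,c_3$, and this explains why these constants are all the same.

For square $D$ two more types of families occur, and their proportions are found by counting lattices. For cylinders we integrate by parts a second time, along Teichm\"uller discs.

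Collapsing families of saddle connections is the method of Eskin, Masur and Zorich \cite{EMZ03}. The idea of reading a Siegel-Veech constant from the boundary term of an integration by parts comes from Eskin, Kontsevich and Zorich \cite{EKZ14}. The use of the space of covers of a fixed torus follows \cite{EMS03,Sch}.

\section{Prym forms and families of saddle connections}
\subsection{Basic definitions}\label{ss:basic}
Let $\Pc$ be the moduli space of tuples $(X,\omega,\tau,P)$, abbreviated to $X$. Here $(X,\omega)\in\Omega\mathcal M_3(2,2)^\odd$ has zeros $P,Q$, and $\tau$ is an involution with four fixed points such that $\tau^*\omega=-\omega$ and $\tau(P)=Q$. The form $\omega^2$ descends to a quadratic differential in $\Qc(4,-1^4)$ on the elliptic curve $E=X/\tau$. We denote its zero by $p$.

Write $H^-$ for the anti-invariant part of $H_1(X,\Z)$. The surface $X$ is an eigenform of discriminant $D$ when $\omega$ is an eigenvector for a proper ring of self-adjoint endomorphisms of $H^-$ isomorphic to the quadratic order $\mathcal O_D$ (see \cite{McM06}).

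A non-trivial automorphism of $(X,\omega,P)$ has order three, and makes $X$ a cyclic cover of a torus with two branch points. It rotates by opposite angles at $P$ and $Q$, so $\tau$ conjugates it to its inverse. Hence the points of $\Pc$ have no automorphisms, and all choices of $\tau$ on $(X,\omega,P)$ are conjugate. Since $(X,\omega,\tau,Q)\simeq(X,-\omega,\tau,P)$, the component $\Xc$ has connected preimage in $\Pc$. From now on $\Xc$ denotes this preimage.

For small $t\in\C$, let $X+t\in\Pc$ be obtained by keeping the absolute periods and adding $t$ to the periods of the paths from $P$ to $Q$. The maps $(g,t)\mapsto g\cdot(X+t)$, with $g\in\SL(2,\R)$, are local charts of $\Xc_1$ (see \cite[\S2]{LN18}). In these charts $\nu=dg\,d^2t$, where $dg$ is a fixed Haar measure and $d^2t$ is the Lebesgue measure. The same expression holds in the charts $(g,t)\mapsto g\cdot X+t$. The measure $\nu$ is finite \cite{EMM15}, and the number of saddle connections of bounded length is $\nu$-integrable \cite{Vee98,EM01}.

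\subsection{Splittings and components}
We say that $X\in\Pc$ \emph{splits with lattices} $(\Lambda_0,\Lambda_1)$ if there is an orthogonal decomposition $H_1(X,\Z)=L_0\oplus L_1\oplus\tau L_1$ such that $\tau=-1$ on $L_0$, and $\omega$ restricts to orientation preserving isomorphisms $\omega_j:L_j\to\Lambda_j$ onto lattices of $\C$. In this case we put $\theta=\Aa(\C/\Lambda_0)/\Aa(X)$. The next lemma restates the prototypes and the invariant of \cite{LN18} (see also \cite[\S3]{Ng26}).

\begin{Lemma}\label{lm:split}
Suppose that $X$ splits with lattices $(\Lambda_0,\Lambda_1)$. Then $X$ is an eigenform of discriminant $D$ if and only if, for some integer $e$ with $e^2<D$ and for $\lambda=(e+\sqrt D)/2$, the lattice $\lambda\Lambda_1$ has index $(D-e^2)/8$ in $\Lambda_0$ and is not contained in $r\Lambda_0$ for any prime $r\,|\,e$. In this case $\theta=\lambda/\sqrt D$. If $D$ is odd, the class of $e$ modulo $4$ distinguishes the two components.
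\end{Lemma}
\begin{proof}
We have $H^-=L_0\oplus(1-\tau)L_1$, and the intersection form is doubled on the second summand. Modulo scalars, the self-adjoint endomorphisms are the matrices $T=\left(\begin{smallmatrix}e&2B\\B^*&0\end{smallmatrix}\right)$, where $B$ is an integral $2\times2$ matrix with adjugate $B^*$. The ring $\Z[T]$ has discriminant $e^2+8\det B$, and it is proper exactly when $\gcd(e,B)=1$.

The equation $\omega\circ T=\lambda\omega$ means that $\omega_0B=\lambda\omega_1$ and $\lambda^2=e\lambda+2\det B$. If $T\neq0$, it forces $\lambda\neq0$ and $\det B>0$, and we fix the sign of $T$ by $\lambda>0$. This proves the first assertion, and gives $\theta=\lambda^2/(\lambda^2+2\det B)=\lambda/\sqrt D$.

Let $D$ be odd. On any eigenform, consider the element of the order with eigenvalues $(1\pm\sqrt D)/2$, the larger one being that of $\omega$. It acts on the quotient of $H^-/2H^-$ by the radical of the intersection form, and whether it acts by zero is locally constant. For a split surface this element is $T-(e-1)/2$, which acts by $(e+1)/2$. Both classes occur, for instance with $e=\pm1$, and there are exactly two components.
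\end{proof}

So whether a split surface lies in $\Xc$ depends only on $(\Lambda_0,\Lambda_1)$. Let $\Tc$ be the space of pairs that correspond to $\Xc_1$. It is a finite union of $\SL(2,\R)$-orbits of finite volume. The part of $\Tc$ with a given $e$ covers the space of lattices $\Lambda_0$ of covolume $\theta$ with degree $m_D(e)$.

\subsection{Collapsing a family}\label{ss:collapse}
Let $\Nc$ be the set of pairs $(X,v)$, where $X\in\Xc_1$ and $v$ is the period of a family that is not parallel to any non-zero absolute period. On almost every $X$, all the families satisfy this condition. We equip $\Nc$ with the measure $\hat\nu$ given by $\int f\,d\hat\nu=\int\sum_vf(X,v)\,d\nu$.

Let $(X,v)\in\Nc$ have multiplicity $k$, and rotate so that $v>0$. The horizontal separatrices outside the family are infinite. Hence, for any $L>v/2$ and for $\delta$ small enough, the family has a $\tau$-invariant neighborhood $U$ on which a primitive $\zeta$ of $\omega$ is a branched covering of degree $6-k$ of the rectangle $(-L,L)\times(-\delta,\delta)$. Its branch points are $\zeta(P)=-v/2$ and $\zeta(Q)=v/2$.

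Moving the branch points to $\pm\eps v/2$ defines a surface $X_\eps\in\Xc_1$. As $L$ is arbitrary, this makes sense for all $\eps>0$. The flow $(X,v)\mapsto(X_\eps,\eps v)$ on $\Nc$ fixes the absolute periods, so it multiplies $\hat\nu$ by $\eps^2$. Therefore every bounded flow-invariant function $f$ on $\Nc$ has a constant $\SV(f)$ such that
\begin{equation}\label{eq:SV}
\int_\Nc f\cdot h(|v|)\,d\hat\nu=\SV(f)\int_\C h(|v|)\,d^2v
\end{equation}
for all bounded $h$ with bounded support.

For $\eps=0$, we fill each boundary collar of $U$ with a cone. This gives a closed translation surface $X_0$, possibly disconnected, with an involution $\tau$.

We can also extend $U$ to a branched covering of the whole plane, rescale it so that $v=1$, and divide by $\tau$. The result is an infinite flat surface $S$, which we call the \emph{model} of the family. It is a closed Riemann surface $\ol S$ with finitely many points removed, the \emph{ends}. The function $F=4\zeta^2$ is meromorphic of degree $6-k$ on $\ol S$, with poles at the ends, and $F-1$ has a triple zero at $p$. The midpoints of the $\tau$-invariant saddle connections give simple zeros of $F$, and the other zeros are double.

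\begin{Lemma}\label{lm:types}
The surface $\ol S$ is a sphere, and the family has one of the following types.
\[
\begin{array}{c|l|c|l}
\text{type}&\text{saddle connections}&\text{pole orders of }F&X_0\\ \hline
1&\text{one invariant}&5&\text{in }\Omega\mathcal M_3(4)\\
2&\text{two exchanged}&1,3&\text{in }\Omega\mathcal M_2(2)\\
2'&\text{two invariant}&4&\text{in }\Omega\mathcal M_2(1,1)\\
3&\text{one invariant, two exchanged}&1,2&\text{three tori}\\
3'&\text{one invariant, two exchanged}&1,2&\text{one torus}
\end{array}
\]
In type $3$, one torus is $\tau$-invariant, and it is attached at the simple pole of $F$. Types $2'$ and $3'$ occur only if $D$ is a square.
\end{Lemma}
\begin{proof}
In $E$, an invariant saddle connection becomes an edge from $p$ to a pole, and an exchanged pair becomes a loop at $p$. The angles between them at $p$ are multiples of $2\pi$. There is at most one loop, so the graph is planar and $\ol S$ is a sphere. A face with corners $\vartheta_i$ gives a pole of $F$ of order $m$, where $m\pi=\sum(\vartheta_i-\pi)$. It also gives a singularity of order $m-2$ on $X_0/\tau$.

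With one, two or three edges and no loop, $X_0/\tau$ lies in $\Qc(3,-1^3)$, $\Qc(2,-1^2)$ or $\Qc(1,-1)$. The last stratum is empty. A non-separating loop gives $\Qc(1,-1^5)$ if it is alone, and $\Qc(0,-1^4)$ if there is also an edge. For a separating loop, the side with $m=1$ has only poles, so it lies in $\Qc(-1^4)$. The other side would lie in $\Qc(1,-1)$ if the loop were alone, and is a flat torus if there is also an edge. Taking double covers gives the table.

In type $2'$ consider the class $\gamma_1-\gamma_2$, and in type $3'$ the class $\gamma_1+\gamma_2-2\gamma_0$, where the $\gamma_i$ are the saddle connections and $\gamma_0$ is the invariant one. This class lies in $H^-\cap\ker\omega$. It is non-zero because the complement of the family is connected. If $D$ is not a square, then $H^-\otimes\Q$ has dimension two over $\Q(\sqrt D)$ and $\omega$ is linear over this field. The image of $\omega$ spans $\C$ over $\R$, so $\omega$ is injective on $H^-$, which excludes these two types.
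\end{proof}

A surface with a family of type $3$ is obtained by slitting three tori $\C/\Lambda_0$, $\C/\Lambda_1$, $\C/\Lambda_1$ along $[-v/2,v/2]$ and gluing the slits cyclically. It splits with lattices $(\Lambda_0,\Lambda_1)$. Up to null sets, this identifies the type $3$ part of $\Nc$ with $\Tc\times\C$.

We write $s_1,s_2,s_2',s_3,s_3'$ for the values of $\SV$ on the indicator functions of the five types. We write $s_\theta$ for its value on the function equal to $\theta$ in type $3$ and to $0$ elsewhere. Then
\begin{equation}\label{eq:cs}
c_1=s_1,\qquad c_2=s_2+s_2',\qquad c_3=s_3+s_3',\qquad s_3=\int_\Tc dg.
\end{equation}

\section{Functions attached to the quotient elliptic curve}
\subsection{Definition and first properties}
Let $X\in\Pc$, and write $E=\C/\Gamma$ with $p=0$. The coordinate $z$ of $\C$ is a local coordinate of $X$ at $P$, in which
\[
\omega=\kappa z^2(1+az+bz^2+\cdots)\,dz.
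\]
We view the Weierstrass function $\wp$ of $\Gamma$ and its derivative $\wp'$ as functions on $X$. Let $\langle\cdot\rangle$ denote the mean value on $X$ for the flat area of $\omega$. Define
\[
G_1=\frac{a^3}{\kappa},\qquad G_2=\frac{ab}{\kappa},\qquad G_3=\frac{a}{\kappa}\langle\wp\rangle,\qquad G_4=\frac1\kappa\langle\wp'\rangle.
\]
These numbers do not change when $z$ is rescaled. They define continuous functions on $\Pc$, and $G_j(X,\omega/v)=vG_j(X,\omega)$ for $v\in\C^*$. Let $\ell(X)$ be the length of the shortest saddle connection of $X$.

\begin{Lemma}\label{lm:bound}
The functions $\ell\cdot G_j$ are bounded on $\Pc$.
\end{Lemma}
\begin{proof}
By homogeneity, it suffices to bound $G_j$ when $\ell\geq1$. The balls of radius $1/3$ around $P$ and $Q$ are then disjoint embedded cones, so the first one embeds in $E$. It has a coordinate $\xi$, with $|\xi|<1$, in which $\omega=\xi^2d\xi$. Normalize $z$ by $z=\xi+O(\xi^2)$, so that $\kappa=1$.

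The function $z(\xi)$ is univalent. By Koebe's theorems, $a$ and $b$ are bounded, $|z|\geq|\xi|/4$, and the image contains the disc $|z|<1/4$. In particular the non-zero vectors of $\Gamma$ have length at least $1/2$. It follows that $\wp-z^{-2}$ and $\wp'+2z^{-3}$ are uniformly bounded on $|z|\leq1/4$. By the maximum principle, $\wp$ and $\wp'$ are uniformly bounded on the rest of $E$. Thus they are $O(|\xi|^{-3})$ on the cone, where the area form is $|\xi|^4d^2\xi$, and $O(1)$ outside it. Their mean values are therefore bounded.
\end{proof}

\begin{Lemma}\label{lm:dbar}
The functions $G_1$ and $G_2$ are holomorphic on $\Pc$. If $X$ has area one, then $G_3(X+t)$ and $G_4(X+t)+2\pi\ol t$ are holomorphic in $t$.
\end{Lemma}
\begin{proof}
In a holomorphic family one can locally choose $z$ holomorphically, and then $\kappa,a,b$ are holomorphic. This gives the first assertion.

View small cones around $P$ and $Q$ as triple covers of a disc $|\zeta|<r$. The holomorphic family $X+t$ is obtained by moving their branch points to $-t/2$ and $t/2$, the rest of $X$ being unchanged. The integrals of $\wp$ and $\wp'/\kappa$ over this unchanged part are holomorphic in $t$.

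The integral of a function over the cone at $P$ is the integral over $|\zeta|<r$ of its sum over the three sheets. We have $\zeta+t/2=\kappa z^3/3+O(z^4)$. For $\wp$, the sum is $O(|\zeta+t/2|^{-2/3})$, so it is holomorphic in $(\zeta,t)$. For $\wp'/\kappa$, the same argument shows that the sum is $-2/(\zeta+t/2)$ plus a holomorphic function of $(\zeta,t)$. Finally
\[
\int_{|\zeta|<r}\frac{-2\,d^2\zeta}{\zeta+t/2}=-\pi\ol t .
\]
By $\tau$-invariance, the cone at $Q$ contributes the same amount as the cone at $P$.
\end{proof}

\subsection{Limits}
Let $S$ be a closed Riemann surface $\ol S$ with finitely many ends removed. Suppose that $S$ carries a quadratic differential with a zero $p$ of order four, and that a square root $\omega$ is chosen near $p$. We say that a sequence $X_m\in\Pc$ \emph{converges to} $S$ if $\ell(X_m)\geq1$ and there are embeddings $S_m\to E_m=X_m/\tau$ preserving the quadratic differentials and the germs of $\omega$. Here the $S_m$ are complements of discs around the ends, and they exhaust $S$. We normalize the coordinate $z_m$ of $E_m=\C/\Gamma_m$ as in the proof of Lemma~\ref{lm:bound}.

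\begin{Lemma}\label{lm:limit}
Along a subsequence, $dz_m$ converges locally uniformly on $S$ to a holomorphic form $\alpha$, and $(\wp_m,\wp_m')$ converges locally uniformly on $S\setminus\{p\}$ to a pair $(\wp_\infty,\wp_\infty')$. Moreover:
\begin{itemize}
\item[(i)] The functions $\wp_\infty,\wp_\infty'$ are holomorphic at the ends. We have $d\wp_\infty=\wp'_\infty\alpha$, and $\wp_\infty=z^{-2}+O(z^2)$ at $p$, where $z=\int_p\alpha$.
\item[(ii)] Fix a small circle around an end. The residue of $\alpha$ at this end is zero if the circle separates $E_m$ for all large $m$, and non-zero if it does not. If the circle bounds a disc of $E_m$ on the side of the end, then $\alpha$ is holomorphic at the end.
\item[(iii)] If $\ol S$ is a sphere, then $\alpha$ has either one double pole or two simple poles.
\end{itemize}
\end{Lemma}
\begin{proof}
A branch of $z_m$ is univalent on each disc embedded in $S_m$. Koebe's distortion theorem, applied along chains of discs starting at $p$, bounds $dz_m$ locally uniformly. By the proof of Lemma~\ref{lm:bound}, $\wp_m$ and $\wp_m'$ are uniformly bounded outside any neighborhood of $p$, and the invariants $g_2(\Gamma_m),g_3(\Gamma_m)$ are bounded. This gives the convergence, assertion (i), and a relation $\wp_\infty'^{\,2}=4\wp_\infty^3-g_2\wp_\infty-g_3$.

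The period of $dz_m$ on a separating circle is zero. On a non-separating circle it is a non-zero vector of $\Gamma_m$, so it has length at least $1/2$. If the circle bounds a disc, the maximum principle bounds a primitive of $dz_m$ on this disc uniformly in $m$. Then $\alpha$ has a bounded primitive near the end. This proves (ii).

For (iii), choose a coordinate $w$ on $\ol S$ with $w(p)=\infty$. Then $\wp_\infty$ and $\wp'_\infty$ are polynomials of degrees two and three, and we may assume that $\wp_\infty=w^2+c$. The square of $\wp_\infty'$ is even, so $\wp'_\infty$ is odd. Hence $\alpha=d\wp_\infty/\wp'_\infty$ is a multiple of $dw/(w^2-c')$ for some constant $c'$.
\end{proof}

\subsection{Residues}
\begin{Proposition}\label{prop:res}
Let $(X,v)\in\Nc$. Then $\ell(X_\eps)=\eps|v|$ for small $\eps$. The limits $\res G_j=\lim_{\eps\to0}\eps v\,G_j(X_\eps)$ exist, and are given by the last four columns of the following table.
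\[
\begin{array}{c|ccc|cccc}
\text{type}&\kappa&a&b&\res G_1&\res G_2&\res G_3&\res G_4\\ \hline
1&\frac{15}{32}&\frac12&\frac38&\frac4{15}&\frac25&0&0\\
2&\frac3{32}&\frac12&\frac5{24}&\frac43&\frac{10}9&\frac49&0\\
2'&3&-1&0&-\frac13&0&0&0\\
3&-\frac19&\frac43&\frac53&-\frac{64}3&-20&-12\theta&18\theta\\
3'&-\frac19&-\frac23&\frac5{12}&\frac83&\frac52&\frac12&0
\end{array}
\]
\end{Proposition}
\begin{proof}
For small $\eps$, a saddle connection of length at most $\eps|v|$ stays in $U$. Its image under $\zeta$ joins the two branch points, so it belongs to the family. Thus the surfaces $X_\eps$, with their forms divided by $\eps v$, converge to the model $S$, and their areas tend to infinity. We apply Lemma~\ref{lm:limit} to an arbitrary sequence $\eps\to0$. The limit coordinate $z$ may be rescaled freely.

In types $1$ and $2'$ there is one end, so $\alpha$ has a double pole there. In type $3$ the end where $F$ has a simple pole bounds a disc, so $\alpha$ has a double pole at the other end. In these three cases $z$ is a global coordinate on $\ol S$, and $\wp_\infty=z^{-2}$.

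In types $2$ and $3'$ the loop is non-separating, so $\alpha$ has simple poles at both ends. We scale $z$ so that $e^z$ is a global coordinate. Then
\[
\wp_\infty=\frac{1}{4\sinh^2(z/2)}+\frac1{12}.
\]

The orders of the zeros and poles of $F$, together with the condition $F=1+O(z^3)$, determine $F$ up to the remaining freedom in the choice of $z$:
\[
\begin{array}{ll}
\text{type }1: & F=(1-z)\left(1+\frac12z+\frac38z^2\right)^2,\\
\text{type }2: & F=\frac1{64}e^{-z}\left(3+6e^z-e^{2z}\right)^2,\\
\text{type }2': & F=(1-z)^2(1+2z+3z^2),\\
\text{type }3: & F=1+\frac4{27}z^3/(1-z),\\
\text{type }3': & F=1+\frac4{27}e^z(1-e^{-z})^3.
\end{array}
\]
In the first three lines, the quadratic factor is forced by $F=1+O(z^3)$. In the last two, the coefficient $4/27$ is forced by the existence of a double zero. Near $P$ we have $\zeta=-\frac12\sqrt F$, so $\omega=-\frac14F'(z)(1+O(z^3))\,dz$. Expanding gives the values of $\kappa,a,b$ on $S$ listed in the table, and hence $\res G_1$ and $\res G_2$.

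It remains to find the limits of the mean values. Let $K\subset S$ be the complement of small discs around the ends. The integrals of $\wp_m$ and $\wp_m'$ over $K$ are bounded while the area tends to infinity, so $K$ does not contribute in the limit. Each component of $E_m\setminus K$ is adjacent to one or two ends, and $(\wp_\infty,\wp'_\infty)$ takes a single value at these ends. By the maximum principle, $(\wp_m,\wp'_m)$ is uniformly close to this value on the component when the discs are small and $m$ is large.

The value is $(0,0)$ in types $1,2'$, and $(1/12,0)$ in types $2,3'$. In type $3$ it is $(1,-2)$ on the component at $z=1$, whose proportion of the area tends to $\theta$, and $(0,0)$ on the other component. This gives the last two columns.
\end{proof}

\section{Consequences of a residue formula}
\begin{Theorem}\label{th:rel}
For every component $\Xc$ we have $s_\theta=1/9$ and
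\begin{equation}\label{eq:rel}
s_1=\frac{25}9-\frac{25}{12}s_2'-\frac{25}{24}s_3',\qquad s_2=3-\frac98s_3',\qquad s_3=\frac29-\frac1{24}s_2'+\frac1{24}s_3'.
\end{equation}
\end{Theorem}
\begin{proof}
Let $\ol\partial$ denote the derivative $\partial/\partial\ol t$ along $t\mapsto X+t$. Fix a smooth function $\eta$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\eta_\eps=\eta(\ell/\eps)$. This function is locally Lipschitz and has compact support in $\Xc_1$. Since $\nu=dg\,d^2t$, we have $\int\ol\partial(\eta_\eps G_j)\,d\nu=0$.

For almost every $X$, the shortest saddle connections either are closed and parallel, or form a single family of period $v$. In the first case $\ol\partial\ell=0$. In the second, $\ol\partial\ell=v/(2|v|)$. Changing variables by the flow of \S\ref{ss:collapse}, we get
\begin{align*}
\int_{\Xc_1}\eta_\eps\,\ol\partial G_j\,d\nu
&=-\int_\Nc\mathbf 1_{\{\ell(X)=|v|\}}\;vG_j(X)\,\frac{\eta'(|v|/\eps)}{2\eps|v|}\,d\hat\nu\\
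&=-\int_\Nc\mathbf 1_{\{\ell(X_\eps)=\eps|v|\}}\;\eps vG_j(X_\eps)\,\frac{\eta'(|v|)}{2|v|}\,d\hat\nu .
\end{align*}
The last integrand is supported in $\{1\leq|v|\leq2\}$, which has finite measure. It is uniformly bounded by Lemma~\ref{lm:bound}, and converges pointwise by Proposition~\ref{prop:res}. By dominated convergence and \eqref{eq:SV}, the right-hand side tends to $-\pi\,\SV(\res G_j)$.

By Lemma~\ref{lm:dbar}, the left-hand side is $0$ for $j\leq3$ and tends to $-2\pi$ for $j=4$. Therefore
\begin{align*}
\tfrac4{15}s_1+\tfrac43s_2-\tfrac13s_2'-\tfrac{64}3s_3+\tfrac83s_3'&=0, & \tfrac49s_2+\tfrac12s_3'-12s_\theta&=0,\\
\tfrac25s_1+\tfrac{10}9s_2-20s_3+\tfrac52s_3'&=0, & 18s_\theta&=2 .
\end{align*}
The two equations on the right give $s_\theta$ and $s_2$. The two on the left then give $s_1$ and $s_3$.
\end{proof}

\begin{Remark}\label{rk:small}
The proof makes no assumption on $D$. Since $s_\theta>0$, every non-empty locus contains a split surface, and Lemma~\ref{lm:split} then gives $D\geq8$.
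\end{Remark}

\section{Torus covers}\label{sec:square}
In this section $D=d^2$. Our goal is to compute $s_2'$, $s_3$ and $s_3'$.

\subsection{Degree and discriminant}
Put $\Lambda=\omega(H_1(X,\Z))$ and $\Lambda^-=\omega(H^-)$, so that $2\Lambda\subset\Lambda^-\subset\Lambda$. The eigenspaces of $\mathcal O_D$ are rational, so these groups are lattices. The group $H^-$ is generated by the cycles $\gamma-\tau\gamma$, where $\gamma$ is a path with endpoints at fixed points of $\tau$. This is a topological fact, which can be read off from the three tori picture. Hence $\Lambda^-=2\Lambda$ if and only if the four fixed points have the same image under the covering $f:X\to\C/\Lambda$.

\begin{Lemma}\label{lm:degree}
Suppose that the periods of $X\in\Pc$ form a lattice $\Lambda$, and let $n=\deg f$. Then $X$ is an eigenform of discriminant $d^2$, where $d=n/2$ if $\Lambda^-=2\Lambda$ and $n$ is even, and $d=n$ otherwise.
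\end{Lemma}
\begin{proof}
The operator $\Pi=\frac1nf^*f_*$ is the self-adjoint projector of $H^-\otimes\Q$ with kernel $\ker\omega$. The corresponding proper order is $\Z[d\Pi]$, where $d$ is the least positive integer such that $d\Pi$ preserves $H^-$. Its discriminant is $d^2$. Since $f_*:H_1(X,\Z)\to\Lambda$ is onto, its adjoint $f^*$ has primitive image. So $d\Pi$ preserves $H^-$ exactly when $d\Lambda^-\subset n\Lambda$, and the lemma follows.
\end{proof}

The integer $n\in\{d,2d\}$ is constant on $\Xc$. The map $X\mapsto\Lambda$ fibers $\Xc_1$ over the space of lattices of covolume $1/n$. Let $V$ be the area of a fiber for $d^2t$. Then $\nu$ is the Haar probability measure on the base times $d^2t/V$ on the fibers.

For fixed $\Lambda$ and generic $v$, let $N_1,N_2',N_3,N_3'$ be the numbers of pairs $(X,v)$ of the corresponding types with period lattice $\Lambda$ and given invariants $(d,n)$. By the flow of \S\ref{ss:collapse}, we may assume that $v$ is small when counting them.

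\subsection{Counting the degenerate surfaces}
\begin{Proposition}\label{prop:count}
Let $d\geq3$. The components of $\Omega E_{d^2}(2,2)^\odd$ are given by the rows of the following table.
\[
\begin{array}{l|ccc|c}
&N_3/J(d)&N_2'/J(d)&N_3'/J(d)&V/J(d)\\ \hline
d\text{ even},\ n=d&\frac{d-2}8&1&1&\frac{9(d-2)}{16}\\
d\text{ odd},\ n=d&\frac{2d-3}{24}&0&1&\frac{3(d-2)}8\\
d\text{ odd},\ n=2d&\frac{2d-3}{24}&1&0&\frac{3(d-1)}8
\end{array}
\]
On each of them, $(s_1,s_2',s_3,s_3')=(N_1,N_2',N_3,N_3')/V$.
\end{Proposition}
\begin{proof}
Recall that $J(m)$ is the number of epimorphisms $\Lambda\to\Z/m\Z$. Equivalently, it is the number of pairs $(\Lambda',x)$, where $\Lambda'$ has index $m$ in $\Lambda$ and $x$ generates $\Lambda/\Lambda'$. For even $d$, the ratio $J(d)/J(d/2)$ is $4$ if $4\,|\,d$, and $3$ otherwise.

\medskip\noindent\emph{Type $3$.} The surfaces correspond to the pairs of sublattices $\Lambda_0,\Lambda_1\subset\Lambda$, of indices $n_0,n_1$, such that $\Lambda_0+\Lambda_1=\Lambda$ and $n_0+2n_1=n$. Let $M(n)$ be the number of these pairs. Write $\sigma_j(m)=\sum_{r|m}r^j$, and let $*$ denote Dirichlet convolution. Arithmetic functions are taken to vanish at non-integers. Sorting arbitrary pairs according to $\Lambda_0+\Lambda_1$ gives
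\begin{align*}
(\sigma_1*M)(n)&=\sum_{n_0+2n_1=n}\sigma_1(n_0)\sigma_1(n_1)\\
&=\frac{\sigma_3(n)}{12}+\frac{\sigma_3(n/2)}3+\Big(\frac1{24}-\frac n8\Big)\sigma_1(n)+\Big(\frac1{24}-\frac n4\Big)\sigma_1(n/2),
\end{align*}
where the second equality is \cite[Th.~2]{HOSW}. We have $\sigma_3=\sigma_1*(\mathrm{id}\cdot J)$ and $\mathrm{id}\cdot\sigma_1=\sigma_1*J$. Hence, for $n\geq3$,
\[
M(n)=\frac{2n-3}{24}J(n)+\frac{n-3}6J(n/2).
\]
Here $\Lambda^-=\Lambda_0+2\Lambda$, so $n=2d$ exactly when $\Lambda_0\subset2\Lambda$. In that case $n_1$ and $d$ are odd, and $(\Lambda_0,\Lambda_1)\mapsto(\Lambda_1,\frac12\Lambda_0)$ is a bijection onto the pairs counted by $M(d)$. Thus, in each row of the table, $N_3=M(d)$ if $d\not\equiv2\,[4]$, and $N_3=M(d)-M(d/2)$ if $d\equiv2\,[4]$. This is the first column.

\medskip\noindent\emph{Type $3'$.} The surface is a torus $\C/\Lambda'$ with three slits centered at distinct points $0,x,-x$, glued cyclically in this order. It determines the pair $(\Lambda',x)$ and is determined by it. We have $\Lambda=\Lambda'+\Z x$ and $n=[\Lambda:\Lambda']$. The fixed points of $\tau$ lie at the two-torsion points of $\C/\Lambda'$, so $\Lambda'\subset\Lambda^-$. As $\Lambda/\Lambda'$ is cyclic, $\Lambda^-\neq2\Lambda$. Hence $n=d$, and there are $J(d)$ surfaces.

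\medskip\noindent\emph{Type $2'$.} The involution $\tau$ of $X_0\in\Omega\mathcal M_2(1,1)$ has two fixed points and exchanges the zeros. The zeros are ordered, since only one side of the family has angle $2\pi$ at $P$. The product $\iota$ of $\tau$ with the hyperelliptic involution preserves $\omega$ and fixes the zeros. It makes $X_0$ a double cover of a torus $\C/\Lambda'$, branched over $0$ and a point $x\neq0$.

For given $(\Lambda',x)$ there are four such covers. They are defined by the square roots of functions $h$ with divisor $[0]+[x]-2[y]$, where $2y=x$. The involution $\tau$ is $(\zeta,\sqrt h)\mapsto(x-\zeta,-\sqrt h)$, and its two fixed points lie over $y$. Conversely, there are two $\tau$-equivariant ways to glue $U$ into $X_0$, and $\iota$ exchanges them. So the surfaces $X$ correspond bijectively to the triples $(\Lambda',x,y)$.

We have $\Lambda=\Lambda'+\Z x$ and $n=2m$, where $m=[\Lambda:\Lambda']$. The four fixed points of $\tau$ on $X$ have images $0,0,y,y$ in $\C/\Lambda$. Thus $n=2d$ exactly when $y\in\Lambda/\Lambda'$. This holds for one of the four values of $y$ if $m$ is odd, and for none if $m$ is even. Hence $N_2'=J(d)$ if $d$ is odd and $n=2d$, and $N_2'=0$ if $n$ is odd. If $n=d$ is even, $N_2'$ is $4J(d/2)$ or $3J(d/2)$ according as $d/2$ is even or odd. It equals $J(d)$ in both cases.

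\medskip
All the rows have $N_3>0$, so they describe non-empty open and closed subsets. By the count of components in \cite[Th.~A]{LN18}, these subsets are the components. The description of $\nu$ above now gives the last assertion. Finally, the third equation in \eqref{eq:rel} reads $\frac{16}3V=24N_3+N_2'-N_3'$, which is the last column.
\end{proof}

If $n=d$ is odd, then $n_0=n\theta=(d+e)/2$ is odd. So this component is the one with $e\equiv d\,[4]$, as announced in the introduction.

\section{Proofs of Theorems~\ref{th:main} and \ref{th:euler}}
\begin{proof}[Proof of Theorem~\ref{th:main}]
If $D$ is not a square, then $s_2'=s_3'=0$ by Lemma~\ref{lm:types}. If $D=d^2$, Proposition~\ref{prop:count} gives
\begin{equation}\label{eq:sprime}
(s_2',s_3')=\Big(\frac{16}{9(d-2)},\frac{16}{9(d-2)}\Big),\qquad\Big(0,\frac8{3(d-2)}\Big),\qquad\Big(\frac8{3(d-1)},0\Big)
\end{equation}
in its three rows respectively. Substituting these values into \eqref{eq:rel} and \eqref{eq:cs} yields the theorem.
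\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:euler}]
Collapsing a family of type $1$ preserves the homology, the involution and the absolute periods. It therefore produces a Prym eigenform $X_0\in\Omega\mathcal M_3(4)$ with the same $\Lambda$, $d$ and $n$. Conversely, $U$ can be glued into any such $X_0$ in five ways, all compatible with the involutions. The five results are distinct. Otherwise $X_0$ would have a non-trivial translation automorphism, and would be a cyclic cover of a torus with a single branch point, which is impossible.

So there are $N_1/5=Vs_1/5$ surfaces $X_0$ with given $\Lambda,d,n$. This number is $\frac5{16}(d-4)J(d)$ for even $d$. For odd $d$ it is $\frac5{24}(d-3)J(d)$ for each of the two values of $n$. It is the degree of the corresponding part of $W_{d^2}(4)$ over the modular curve, whose Euler characteristic is $-1/6$.
\end{proof}

\section{Proof of Theorem~\ref{th:cyl}}
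\subsection{Periodic directions}
Prym eigenforms are completely periodic: a direction that contains a cylinder is a union of cylinders and saddle connections \cite{LN16,Wr15}. We need the following variant, whose proof follows an argument of Wright \cite{Wr15}.

\begin{Lemma}
The direction of a closed saddle connection on $X\in\Xc_1$ is periodic.
\end{Lemma}
\begin{proof}
Assume that its period $u$ is real. By Smillie and Weiss \cite{SW04}, some sequence in the horocycle orbit of $X$ converges to a horizontally periodic surface $Y$. Write its terms as $g_m\cdot(Y+t_m)$, with $g_m\to1$ and $t_m\to0$. The saddle connection has constant length, so along a subsequence it defines a fixed class in $H_1(Y,\Z)$. This class has period $u$ on $g_m\cdot(Y+t_m)$, hence on $Y$, hence on $Y+t_m$. Thus $g_mu=u$. For large $m$ the surface $Y+t_m$ has a horizontal cylinder. So $X$ has one too, and complete periodicity applies.
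\end{proof}

We restrict to the surfaces on which no path from $P$ to $Q$ has period parallel to a non-zero absolute period. They form an $\SL(2,\R)$-invariant set of full measure. In a periodic direction of such a surface, the saddle connections form a bouquet $\Sigma$ of three loops at $P$, together with $\tau\Sigma$. Let $S$ be obtained by attaching a half-infinite cylinder to each face of the ribbon graph $\Sigma$. On $\ol S$, the form $\omega$ has a double zero at $p$ and simple poles at the ends.

An invariant cylinder of $X$ projects to a disc in $E$, and an exchanged pair projects to an annulus. Since $E$ has genus one, there are two possibilities.
\begin{itemize}
\item $\ol S$ is a sphere with four ends. Two of them bound discs, and the other two are joined by a non-separating annulus. The residues of $\omega$ at the latter two are either equal (\emph{type A}) or opposite (\emph{type B}).
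\item $\ol S$ is a torus with two ends, both bounding discs (\emph{type C}).
\end{itemize}
We write accordingly $c_\cyl=c_A+c_B+c_C$.

\subsection{Type A}
\begin{Proposition}\label{prop:A}
We have $\pi^2c_A=16-\frac14s_2'+s_3'$.
\end{Proposition}
\begin{proof}
Consider the holomorphic function $\Phi=127G_1^2-270G_1G_2+144G_2^2$. By Lemma~\ref{lm:bound}, $\ell^2\Phi$ is bounded.

Let $\Nc'$ be the space of surfaces with an unoriented periodic direction, endowed with the measure lifted from $\nu$. Let $\pm u$ be the period of the shortest saddle connection in that direction. Let $X^\eps$ be obtained by scaling this direction by $\eps$ and the orthogonal direction by $1/\eps$. This defines a flow on $\Nc'$. In Iwasawa coordinates, $dg$ is $d^2u$ times a Haar measure on the unipotent factor, so the flow multiplies the measure by $\eps^2$. We define $\SV'$ on $\Nc'$ as in \eqref{eq:SV}, with $u$ in place of $v$.

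For small $\eps$ we have $\ell(X^\eps)=\eps|u|$, and the surfaces $X^\eps$, with their forms divided by $\eps u$, converge to $S$. We claim that
\begin{equation}\label{eq:cusp}
\lim_{\eps\to0}(\eps u)^2\Phi(X^\eps)=\left\{\begin{array}{ll}-4\pi^2\sum_Z|u|^2/w(Z)^2&\text{in type A},\\0&\text{in types B and C},\end{array}\right.
\end{equation}
where $Z$ runs over the cylinders in the given direction and $w(Z)$ is the circumference.

We use Lemma~\ref{lm:limit}. In type C, $\alpha=dz$ is holomorphic on the torus $\ol S$. The only pole of $\alpha/\omega$ is a double pole at $p$, so this function is even and $a=0$. In types A and B, $\alpha$ has simple poles at the two ends joined by the annulus. Scale $z$ so that $\xi=\tanh z$ is a global coordinate, with these ends at $\xi=\pm1$. Then, for some constant $\beta$,
\[
\omega=\frac{\kappa\,\xi^2\,d\xi}{(1-\xi^2)(1-a\xi-\beta\xi^2)},\qquad b=a^2+\beta-\frac23 .
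\]
The residues at $\pm1$ are opposite if and only if $a=0$, which settles type B. They are equal if and only if $\beta=1$. In that case the inverses of the four residues are $2a/\kappa$ (twice) and $-(2+ay)a/\kappa$, where $y$ runs over the roots of $y^2-ay-1$. The sum of their squares is $a^2(a^4+6a^2+16)/\kappa^2$. This is the value of $\Phi$ for $b=a^2+1/3$. The four residues are also the numbers $\pm w(Z)/(2\pi i|u|)$, and \eqref{eq:cusp} follows.

Let $\mathcal L$ be the derivative $\partial/\partial\ol s$ at $s=0$ along the deformation of periods $(\omega+s\ol\omega)/\sqrt{1-|s|^2}$. It is a complex combination of generators of the $\SL(2,\R)$-action, so $\int\mathcal L(\eta_\eps\Phi)\,d\nu=0$. We have $\mathcal L\Phi=0$ because $\Phi$ is holomorphic, and $\mathcal L|u|=u^2/(2|u|)$ for every non-zero period $u$. Hence
\[
\int_{\Xc_1}u^2\Phi\,\frac{\eta'(|u|/\eps)}{2\eps|u|}\,d\nu=0,
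\]
where $\pm u$ is now the period of the shortest saddle connection of $X$.

Split this integral according to whether the shortest saddle connection is closed. Change variables by the flows on $\Nc$ and $\Nc'$, and let $\eps\to0$ exactly as in the proof of Theorem~\ref{th:rel}. We obtain
\[
\SV\big(\lim(\eps v)^2\Phi(X_\eps)\big)+\SV'\big(\lim(\eps u)^2\Phi(X^\eps)\big)=0 .
\]
The ratios $|u|/w(Z)$ are flow-invariant. So counting the cylinders with $w(Z)\leq L$ amounts, on average, to counting the directions with $|u|\leq L$ with weight $\sum_Z|u|^2/w(Z)^2$. By \eqref{eq:cusp}, the second term is therefore $-4\pi^2c_A$. Proposition~\ref{prop:res} and \eqref{eq:rel} now give
\[
4\pi^2c_A=\frac{736}{225}s_1+\frac{32}9s_2+\frac{127}9s_2'+\frac{1792}9s_3+\frac{28}9s_3'=64-s_2'+4s_3'.\qedhere
\]
\end{proof}

\subsection{Types B and C}
We will use Siegel's mean value formula. A random lattice of covolume $A$ has on average $\frac3{\pi^2A}\cdot\pi L^2$ pairs of opposite primitive vectors of length at most $L$.

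When $D$ is a square, rescale the surfaces to have area $n$, and let $\mathcal F$ be the fiber over $\Lambda=\Z[i]$. Its area is $nV$. Siegel's formula shows that the constant of the cylinders of a given type is
\begin{equation}\label{eq:fiber}
\frac3{\pi^2V}\int_{\mathcal F}\ \sum_{Z}\frac1{w(Z)^2}\,d^2t,
\end{equation}
where $Z$ runs over the horizontal cylinders of this type. Put $\rho=\varphi(d)/J(d)$ if $D=d^2$, and $\rho=0$ otherwise. Recall that $s_3'=J(d)/V$ if $n=d$, and that $s_3'=0$ in all other cases.

\begin{Proposition}\label{prop:B}
We have $\pi^2c_B=6s_3R(\Xc)-(3-6\rho)s_3'$.
\end{Proposition}
\begin{proof}
Orient the direction and make it horizontal. There are two planar bouquets of three loops. In the first, three faces are bounded by a single loop, and the corresponding periods of $\omega$ have the same sign. This is excluded in type B. In the second, the faces $1,2,3,4$ have signed lengths
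\[
l_1,\qquad-(l_1+l_2),\qquad l_2+l_3,\qquad-l_3,
\]
and their corners at $P$ occur in the cyclic order $1,2,3,4,3,2$. In type B these lengths form two opposite pairs, so $l_1=l_3$.

Thus $X$ has two invariant cylinders $Z,Z'$ of the same circumference $w_0$, which go upward from $P$ to $Q$ and from $Q$ to $P$ respectively. It also has a pair $Z_1,\tau Z_1$ of circumference $w_1$, with $\partial Z_1\subset\Sigma$. We have $\{w_0,w_1\}=\{l_1,l_1+l_2\}$.

Fix a corner in each face, choosing adjacent corners for faces $2$ and $3$. Let $y,y',y_1$ be the periods of upward segments that cross $Z,Z',Z_1$ and join the chosen corners or their images under $\tau$. The surface is determined by $w_0\neq w_1$, by $y,y'$ modulo $w_0$, and by $y_1$ modulo $w_1$. All values with positive imaginary parts occur in $\Pc$.

The first two segments form an anti-invariant cycle. By the choice of corners, it does not cross the loop formed by the third. Together with the core curves, these cycles show that $X$ splits with lattices
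\[
\Lambda_0=\Z w_0+\Z(y+y'),\qquad\Lambda_1=\Z w_1+\Z y_1 .
\]
By Lemma~\ref{lm:split}, the surfaces of $\Xc_1$ with an oriented direction of type B therefore correspond, up to null sets, to the following data:
\begin{itemize}
\item a pair $(\Lambda_0,\Lambda_1)\in\Tc$;
\item an oriented rational direction of $\Lambda_0$ (equivalently of $\Lambda_1$) in which the primitive vectors of the two lattices are different;
\item a point $y\in\C/\Lambda_0$.
\end{itemize}
The measure is $dg\,d^2y$, and $\C/\Lambda_0$ has area $\theta$. Suppose first that we ignore the condition $w_0\neq w_1$. Siegel's formula, \eqref{eq:cs} and Lemma~\ref{lm:split} then give the constant
\[
\frac3{\pi^2}\int_\Tc\theta\Big(\frac2\theta+\frac4{1-\theta}\Big)dg=\frac6{\pi^2}\int_\Tc\frac{1+\theta}{1-\theta}\,dg=\frac6{\pi^2}s_3R(\Xc).
\]

It remains to subtract the contribution of the data with $w_0=w_1=w$. These exist only if $\lambda$ is rational, that is, if $D$ is a square. Take $\Lambda=\Z[i]$ and the horizontal direction, and write $\Lambda_j=\Z w+\Z(t_j+ih_j)$ with $t_j\in\Z/w\Z$. Then $n=w(h_0+2h_1)$. The condition $\Lambda_0+\Lambda_1=\Lambda$ says that $\gcd(h_0,h_1)=1$ and that $t_0h_1-t_1h_0$ is a unit modulo $w$. This leaves $w\varphi(w)$ choices of $(t_0,t_1)$. We cannot have $\Lambda_0\subset2\Lambda$, since $w$ would be even while $n_1=wh_1$ would be odd. Hence $n=d$.

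Each such pair contributes $wh_0\cdot4/w^2$ to the integral in \eqref{eq:fiber}. Let
\[
H(m)=4\sum_{\substack{h_0+2h_1=m\\ h_0,h_1\geq1}}h_0=m^2-2m+\mathbf 1_{\{m\text{ odd}\}},
\]
and let $\mu$ be the M\"obius function. The same sum restricted to coprime pairs is $(\mathrm{id}\cdot\mu)*H$. As $d\geq3$, the total contribution is
\[
\big(\varphi*(\mathrm{id}\cdot\mu)*H\big)(d)=(\mu*H)(d)=J(d)-2\varphi(d).
\]
Multiplying by $3/(\pi^2V)$ gives $(3-6\rho)s_3'/\pi^2$.
\end{proof}

\begin{Proposition}\label{prop:C}
We have $\pi^2c_C=(1-3\rho)s_3'$.
\end{Proposition}
\begin{proof}
If the horizontal direction has type C, then $X$ consists of two homologous cylinders. The class of $\operatorname{Im}\omega$ is then proportional to an integral class, so $D$ is a square.

There is a single ribbon graph of this type, in which each loop returns to $P$ at angle $3\pi$. Choose one of the three outgoing prongs. The surface is then described by the lengths $l_1,l_2,l_3$ of the loops, and by the periods $y,y'$ of invariant segments crossing the two cylinders, taken modulo $w=l_1+l_2+l_3$. Each surface is obtained three times.

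We have $\Lambda=\Z[i]$ if and only if the $l_j$ are integers with $\gcd(l_1,l_2,l_3)=1$ and $y+y'\in i+\Z$. In this case $n=w$. Moreover $y+y'\in\Lambda^-\setminus2\Lambda$, so $n=d$. The number of triples $(l_j)$ is
\[
\sum_{r\,|\,d}\mu(r)\binom{d/r-1}2=\frac{J(d)-3\varphi(d)}2 .
\]
For each triple there are $d$ values of $y+y'$, and $y$ ranges over a region of area $d$. The integrand in \eqref{eq:fiber} is $2/d^2$, so the integral equals $(J(d)-3\varphi(d))/3$. Multiplying by $3/(\pi^2V)$ gives the result.
\end{proof}

\subsection{Conclusion}
Adding Propositions~\ref{prop:A}, \ref{prop:B} and \ref{prop:C}, we get
\[
\pi^2c_\cyl(\Xc)=16+6s_3R(\Xc)-\frac14s_2'-(1-3\rho)s_3' .
\]
For non-square $D$ we have $s_2'=s_3'=0$ and $s_3=2/9$. For square $D$ we substitute \eqref{eq:sprime} and \eqref{eq:rel}. This proves Theorem~\ref{th:cyl}.\qed

\begin{Remark}
For $D=16$ the formulas can be checked by listing the horizontal cylinder decompositions. The parts of $\mathcal F$ of types A, B, C have areas $34,4,16$, whose sum is $54=nV$. The corresponding integrals in \eqref{eq:fiber} are $75,10,2$. They give $\pi^2c_A=50/3$ and $\pi^2c_\cyl=58/3$, in agreement with Proposition~\ref{prop:A} and Theorem~\ref{th:cyl}.
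\end{Remark}

\begin{thebibliography}{99}
\bibitem{Bai10} M.~Bainbridge, \emph{Billiards in L-shaped tables with barriers}, Geom. Funct. Anal. 20 (2010).
\bibitem{EKZ14} A.~Eskin, M.~Kontsevich, A.~Zorich, \emph{Sum of Lyapunov exponents of the Hodge bundle with respect to the Teichm\"uller geodesic flow}, Publ. Math. IH\'ES 120 (2014).
\bibitem{EM01} A.~Eskin, H.~Masur, \emph{Asymptotic formulas on flat surfaces}, Ergodic Theory Dynam. Systems 21 (2001).
\bibitem{EMS03} A.~Eskin, H.~Masur, M.~Schmoll, \emph{Billiards in rectangles with barriers}, Duke Math. J. 118 (2003).
\bibitem{EMZ03} A.~Eskin, H.~Masur, A.~Zorich, \emph{Moduli spaces of Abelian differentials: the principal boundary, counting problems, and the Siegel-Veech constants}, Publ. Math. IH\'ES 97 (2003).
\bibitem{EMM15} A.~Eskin, M.~Mirzakhani, A.~Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\SL(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).
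\bibitem{HOSW} J.~G.~Huard, Z.~M.~Ou, B.~K.~Spearman, K.~S.~Williams, \emph{Elementary evaluation of certain convolution sums involving divisor functions}, in Number Theory for the Millennium II, A K Peters, 2002.
\bibitem{LN14} E.~Lanneau, D.-M.~Nguyen, \emph{Teichm\"uller curves generated by Weierstrass Prym eigenforms in genus three and genus four}, J. Topol. 7 (2014).
\bibitem{LN16} E.~Lanneau, D.-M.~Nguyen, \emph{Complete periodicity of Prym eigenforms}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).
\bibitem{LN18} E.~Lanneau, D.-M.~Nguyen, \emph{Connected components of Prym eigenform loci in genus three}, Math. Ann. 371 (2018), arXiv:1408.1064.
\bibitem{McM06} C.~McMullen, \emph{Prym varieties and Teichm\"uller curves}, Duke Math. J. 133 (2006).
\bibitem{Mo14} M.~M\"oller, \emph{Prym covers, theta functions and Kobayashi curves in Hilbert modular surfaces}, Amer. J. Math. 136 (2014).
\bibitem{Ng25} D.-M.~Nguyen, \emph{Intersection theory and Siegel-Veech constants for Prym eigenform loci in $\Omega\mathcal M_3(2,2)^\odd$}, arXiv:2510.23333.
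\bibitem{Ng26} D.-M.~Nguyen, \emph{Hilbert surfaces, modular forms, and Siegel-Veech constants}, arXiv:2602.19901.
\bibitem{Sch} M.~Schmoll, \emph{Spaces of elliptic differentials}, arXiv:math/0602392.
\bibitem{SW04} J.~Smillie, B.~Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. 142 (2004).
\bibitem{Vee98} W.~Veech, \emph{Siegel measures}, Ann. of Math. 148 (1998).
\bibitem{Wr15} A.~Wright, \emph{Cylinder deformations in orbit closures of translation surfaces}, Geom. Topol. 19 (2015).
\end{thebibliography}
\end{document}
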